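# Positive integrals on algebraic quantum hypergroups: two problems of Delvaux and Van Daele

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delvaux and Van Daele conjectured that a \*-algebraic quantum hypergroup with a positive left integral has a positive right integral. We prove this, with no positivity assumption on the coproduct. They also asked whether these objects lift to C\*-algebras. We show that they need not: there is an infinite-dimensional example of compact type on which every homomorphism to a normed algebra factors through the counit. A weak positivity condition on convolution restores boundedness. The example builds a coproduct from a prescribed antipode, as Jin and Zhang do for bi-Frobenius quantum complete intersections.

## 1. Introduction

An algebraic quantum hypergroup [DV] is like an algebraic quantum group, except that its coproduct need not be multiplicative. In finite dimension these are, up to left–right conventions, the bi-Frobenius algebras of Doi and Takeuchi [DT]. Delvaux and Van Daele posed the following problems [DV, Introduction and §5].

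**Problem 1.** If a \*-algebraic quantum hypergroup has a positive left integral, does it have a positive right integral? They "strongly believe" that it does.

**Problem 2.** Does a \*-algebraic quantum hypergroup with positive integrals lift to a C\*-algebraic one? In particular, they expected those of compact type to correspond to the compact quantum hypergroups of Chapovsky and Vainerman [CV].

### Previous results

For multiplicative coproducts, Kustermans and Van Daele answered both questions affirmatively [KV]. In that case De Commer and Van Daele showed that the structure maps are diagonalizable and that the scaling constant is 1 [DCV]; see also [VD]. These proofs use multiplicativity, for example through $\Delta(a^*a)=\Delta(a)^*\Delta(a)$.

For hypergroups, Anderson-Sackaney and Vainerman recently showed that the scaling constant is 1 when *both* integrals are assumed positive [AV, Proposition 2.8]. De Ro constructed C\*-completions for the hypergroups arising from ergodic actions [DR].

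### New results

Write $S$ for the antipode, $\sigma$ for the modular automorphism of the left integral $\varphi$, and $\delta$ for the modular element. Our first theorem solves Problem 1.

**Theorem A.** *Let $(A,\Delta)$ be a \*-algebraic quantum hypergroup with a positive left integral $\varphi$.*

1. *The right integral $\varphi\circ S$ is positive, and $\varphi\circ S^2=\varphi$.*
2. *$A$ is the orthogonal direct sum of the joint eigenspaces of $S^2$, $\sigma$, and left and right multiplication by $\delta$. All the eigenvalues are strictly positive.*
3. *The maps $\theta_z=(S^2)^{iz}$, $z\in\mathbb C$, are automorphisms of $(A,\Delta)$, and they preserve $*$ for real $z$. Moreover $S=R\theta_{-i/2}$, where $R$ is an involutive \*-anti-automorphism that flips $\Delta$.*

The second theorem determines when a coproduct can be built from a prescribed antipode. Given a character $\varepsilon$, a *cointegral* is an element $h\neq0$ with $ah=\varepsilon(a)h$ for all $a$.

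**Theorem B.** *Let $A$ be a unital \*-algebra of at most countable dimension, $\varphi$ a faithful tracial state, $\varepsilon$ a \*-character, and $S\colon A\to A$ a linear map. There is a coproduct making $A$ a \*-algebraic quantum hypergroup with left integral $\varphi$, counit $\varepsilon$ and antipode $S$ if and only if:*

- (i) *$S$ is an involutive \*-anti-automorphism with $\varphi S=\varphi$ and $\varepsilon S=\varepsilon$; and*
- (ii) *$A$ is finite-dimensional or has no cointegral.*

This gives a negative answer to Problem 2, already in compact type (that is, for unital $A$).

**Corollary C.** *There are \*-algebraic quantum hypergroups of compact type, with positive integrals, of each of the following kinds.*

1. *$A$ is infinite-dimensional, and every algebra homomorphism from $A$ to a normed algebra vanishes on $\ker\varepsilon$.*
2. *$A=\mathbb C[x,y]$ with $x,y$ self-adjoint, and $\varphi(q)<0$ for a polynomial $q$ that is nonnegative on $\mathbb R^2$.*

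The first example excludes any C\*-completion. In the second, the integral is not given by a positive measure even if unbounded functions are allowed.

For a positive result, put $\omega_c=\varphi(c^*\,\cdot\,c)$ and consider the condition
$$(\omega_c\otimes\omega_d)\Delta(a^*a)\ge0\qquad(a,c,d\in A).\tag{P}$$

**Theorem D.** *Suppose that $\varphi$ is positive and (P) holds. Then left multiplication by $A$ and left convolution by the dual $\widehat A$ are bounded on the GNS space of $\varphi$. If $\varphi(c^*c)=1$, then $(\omega_c\otimes\iota)\Delta$ extends to a normal unital positive map on the von Neumann algebra generated by $A$.*

We claim no novelty in Theorem D for completely positive $\Delta$, where the Schwarz inequality is available. Condition (P) is strictly weaker even than positivity of $\Delta$ (Example 5.1).

### Method and credit

Jin and Zhang [JZ] proceed in two steps.

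First, they compute the Nakayama automorphism both from the Frobenius form and from $S^2$, and compare eigenvalues using Radford's $S^4$ formula [JZ, Proposition 4.1]. This leaves signs, and negative ones do occur in their examples. Radford's formula also appears in the proof of Theorem A, where positivity eliminates the signs.

Second, they start from an antipode that permutes a basis up to scalars, and build a very simple coproduct to fit it [JZ, Theorem 6.1]. We do this for Theorem B, replacing their primitive elements by group-like ones.

The use of even powers in Lemma 3.3 is adapted from [DCV]; compare [AV] for $\delta$. For quantum groups, the operator $T$ below occurs in [KV, §5]. Orthogonal group-like bases are familiar from orthogonal polynomials and signed hypergroups.

## 2. Definitions and quoted facts

Let $A$ be a complex \*-algebra with nondegenerate product. It is a *\*-algebraic quantum hypergroup* if it has the following data.

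- A coassociative linear \*-map $\Delta\colon A\to M(A\otimes A)$ such that $\Delta(a)(1\otimes b)$ and $\Delta(a)(b\otimes1)$ lie in $A\otimes A$.
- A counit $\varepsilon$ that is a \*-homomorphism.
- A functional $\varphi$ with $(\iota\otimes\varphi)\Delta(a)=\varphi(a)1$ that is faithful, meaning that the form $\varphi(ab)$ is nondegenerate.
- An anti-automorphism $S$ with $S(P(a,b))=Q(a,b)$, where
$$P(a,b)=(\iota\otimes\varphi)(\Delta(a)(1\otimes b)),\qquad Q(a,b)=(\iota\otimes\varphi)((1\otimes a)\Delta(b)).$$

We use the following facts from [DV, §§1–3].

**(F1)** $A$ has two-sided local units and is spanned by the elements $P(a,b)$. If $A$ is unital, then $\Delta(1)=1\otimes1$.

**(F2)** $\varepsilon S=\varepsilon$ and $S(a^*)^*=S^{-1}(a)$. The antipode flips $\Delta$, and $\psi=\varphi S$ is a faithful right integral.

**(F3)** $\varphi S^2=\tau\varphi$ for a scalar $\tau\ne0$, the scaling constant. There is an invertible $\delta\in M(A)$ with
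$$(\varphi\otimes\iota)\Delta(a)=\varphi(a)\delta,\qquad \varphi(S(a))=\varphi(a\delta),\qquad S(\delta)=\delta^{-1},\qquad\varepsilon(\delta)=1.$$

**(F4)** There are automorphisms $\sigma,\sigma'$ with $\varphi(ab)=\varphi(b\sigma(a))$ and $\psi(ab)=\psi(b\sigma'(a))$. They satisfy
$$\Delta\sigma=(S^2\otimes\sigma)\Delta,\qquad\Delta\sigma'=(\sigma'\otimes S^{-2})\Delta.$$

**(F5)** The functionals $\hat a=\varphi(\,\cdot\,a)$ form an associative algebra $\widehat A$ under $\omega\omega'=(\omega\otimes\omega')\Delta$. The map $\omega\mapsto\omega\circ S$ is an anti-automorphism of $\widehat A$, and $\hat a\mapsto\varphi(a)$ is a character.

Put $Da=\delta a$ and $Ea=a\delta$. By (F3),
$$\tau\varphi(a)=\varphi(S(a)\delta)=\varphi(S(\delta^{-1}a))=\varphi(\delta^{-1}a\delta).$$
Hence
$$\varphi(a\delta)=\tau\varphi(\delta a).\tag{2.1}$$
The defining properties of $\sigma$ and $\sigma'$ now give
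$$\sigma D=\tau^{-1}D\sigma,\qquad\sigma E=\tau^{-1}E\sigma,\qquad\sigma S^2=S^2\sigma,\qquad\sigma'=DE^{-1}\sigma.\tag{2.2}$$
The operators $D,E,S^2$ commute with one another, and $DE^{-1}$ commutes with $\sigma$.

For $\omega\in\widehat A$, define the left convolution operator $\ell_\omega=(\omega\otimes\iota)\Delta\colon A\to A$. Applying $\omega$ to $S(P(x,a))=Q(x,a)$ gives
$$(\omega\circ S)\,\hat a=\widehat{\ell_\omega a}.\tag{2.3}$$

From now on $\varphi$ is positive. By faithfulness and the Cauchy–Schwarz inequality, $\langle a,b\rangle=\varphi(b^*a)$ is an inner product on $A$. An operator $X$ on $A$ is *symmetric* if $\langle Xa,b\rangle=\langle a,Xb\rangle$ for all $a,b$. By polarization, this holds whenever $\langle Xa,a\rangle$ is always real. The first formula in (F3) shows that $\delta^*=\delta$, so $D$ is symmetric.

## 3. Proof of Theorem A

Define $T=ES^{-2}$, so that $Ta=S^{-2}(a)\delta$.

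**Lemma 3.1.** *The operators $\sigma$ and $T$ are symmetric and positive definite.*

*Proof.* We have $\langle\sigma a,a\rangle=\varphi(aa^*)=\|a^*\|^2$. By (F2) and (F3),
$$\|S(a^*)\|^2=\varphi\big(S^{-1}(a)S(a^*)\big)=\varphi\big(S(a^*S^{-2}(a))\big)=\varphi\big(a^*S^{-2}(a)\delta\big)=\langle Ta,a\rangle.\qquad∎$$

The next lemma is implicit in the duality theory of [DV, §4]. Its proof identifies $T$ with the Nakayama automorphism of $\widehat A$.

**Lemma 3.2.** *$\Delta(\delta^nx)=(\delta^n\otimes\delta^n)\Delta(x)$ for all $x\in A$ and $n\in\mathbb Z$.*

*Proof.* Define $\hat\psi(\hat a)=\varepsilon(a)$. By (2.3), $\hat\psi(\omega\hat a)=\omega(S^{-1}a)$, that is,
$$\hat\psi(\hat c\,\hat a)=\varphi(S^{-1}(a)c).$$
This bilinear form is nondegenerate. Put $N\hat a=\widehat{Ta}$. Using $\varphi(\,\cdot\,\delta)=\varphi S$, we get
$$\hat\psi\big((N\hat a)\,\hat c\big)=\varphi\big(S^{-1}(c)S^{-2}(a)\delta\big)=\varphi(S^{-1}(a)c)=\hat\psi(\hat c\,\hat a).$$
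Consequently
$$\hat\psi(N(\omega_1\omega_2)\,\omega)=\hat\psi(\omega\omega_1\omega_2)=\hat\psi(N(\omega_1)N(\omega_2)\,\omega),$$
so $N$ is an automorphism of $\widehat A$.

By (2.1),
$$(N\hat a)(x)=\varphi(xS^{-2}(a)\delta)=\tau\varphi(\delta xS^{-2}(a))=\varphi(\delta S^2(x)a).$$
Thus $N\omega=\omega\circ DS^2$. By (F5), $\omega\mapsto\omega\circ D$ is therefore an automorphism, and so are its powers. This says that
$$(\varphi\otimes\varphi)\big(\Delta(\delta^nx)(a\otimes b)\big)=(\varphi\otimes\varphi)\big((\delta^n\otimes\delta^n)\Delta(x)(a\otimes b)\big)$$
for all $a,b$. Faithfulness finishes the proof. ∎

**Lemma 3.3.** *Every element of $A$ lies in a finite-dimensional subspace invariant under $D$, $E$, $\sigma$ and $S^2$.*

*Proof.* Call an invertible operator $X$ *locally finite* if $\{X^na:n\in\mathbb Z\}$ spans a finite-dimensional space for every $a$. If $X^2$ is locally finite, so is $X$. Fix $0\ne c\in A$.

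*Step 1: $D$ and $E$.* Put $x=c\sigma(c^*)$. For even $n\in\mathbb Z$,
$$\varphi(\delta^nx)=\langle D^nc,c\rangle=\|D^{n/2}c\|^2>0.$$
Given $a$, write $\Delta(x)(1\otimes a)=\sum_ip_i\otimes q_i$. Multiply on the left by $\delta^n\otimes\delta^n$, use Lemma 3.2, and apply $\varphi\otimes\iota$. This gives
$$\varphi(\delta^nx)\,\delta^{1-n}a=\sum_i\varphi(\delta^np_i)\,q_i.$$
So $D^{1-n}a$ lies in the span of the $q_i$ for every even $n$, and $D$ is locally finite. Since $(Ea)^*=D(a^*)$, so is $E$.

*Step 2: two translation operators.* Put
$$\kappa=\sigma S^{-2},\qquad\rho=\sigma'S^2=DE^{-1}\sigma S^2=DT^{-1}\sigma.$$
By (F4), $\Delta\kappa=(\iota\otimes\kappa)\Delta$ and $\Delta\rho=(\rho\otimes\iota)\Delta$. Since $\varepsilon D=\varepsilon E=\varepsilon S^2=\varepsilon$, the character $\chi_n=\varepsilon\sigma^n$ equals both $\varepsilon\kappa^n$ and $\varepsilon\rho^n$. The counit property gives
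$$(\iota\otimes\chi_n)(\Delta(a)(1\otimes b))=\chi_n(b)\,\kappa^na,\qquad(\chi_n\otimes\iota)(\Delta(a)(b\otimes1))=\chi_n(b)\,\rho^na.\tag{3.1}$$
It also gives $\chi_n(Q(c^*,c))=\varphi(c^*\rho^nc)=\langle\rho^nc,c\rangle$.

The operators $D,T^{-1},\sigma$ are symmetric, and $\sigma T^{-1}D=\rho$ by (2.2). Hence $\rho$ is symmetric. For $b=Q(c^*,c)$ and even $n$, it follows that $\chi_n(b)=\|\rho^{n/2}c\|^2>0$.

With $a$ and this $b$ fixed, the left sides of (3.1) stay in a finite-dimensional space as $n$ varies. So $\kappa$ and $\rho$ are locally finite.

*Step 3: Radford's formula.* The operators $D,E,\kappa,\rho$ are locally finite and commute up to scalars. Therefore
$$V=\operatorname{span}\{D^iE^j\kappa^k\rho^la:i,j,k,l\in\mathbb Z\}$$
is finite-dimensional and invariant under them and their inverses. Radford's formula here reads
$$S^4=D^{-1}E\rho\kappa^{-1},\tag{3.2}$$
so $S^4V=V$. Then $V+S^2V$ is invariant under $D,E,\kappa,S^2$, and hence under $\sigma=\kappa S^2$. ∎

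**Proof of Theorem A.** By Lemmas 3.1 and 3.3, $T$ is diagonalizable with strictly positive eigenvalues. By Lemma 3.3, $S^2$ has an eigenvector.

Let $S^2a=\lambda a$ with $a\neq0$. Since the product is nondegenerate, there is an eigenvector $b$ of $T$ with $ab\ne0$. Say $Tb=\mu b$. Then
$$T(ab)=S^{-2}(a)\,T(b)=\lambda^{-1}\mu\,ab.$$
Both $\mu$ and $\lambda^{-1}\mu$ are eigenvalues of $T$, so $\lambda>0$. Thus every eigenvalue of $S^2$ is positive.

By (F2) and (F3), $\langle S^2x,y\rangle=\tau\langle x,S^2y\rangle$ for all $x,y$. Taking $x=y=a$ gives $\lambda=\tau\lambda$. Hence $\tau=1$, and $S^2$ is symmetric.

By (2.2), the operators $S^2$, $\sigma$, $D$ and $E=TS^2$ now commute, and all are symmetric. By Lemma 3.3, $A$ is the orthogonal sum of their joint eigenspaces. The eigenvalues of $E$ are products of eigenvalues of $T$ and $S^2$, so they are positive. Those of $D$ are the same, because $(Ea)^*=D(a^*)$. This proves (2).

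Let $A_\lambda$ be the $\lambda$-eigenspace of $S^2$. Then
$$A_\lambda A_\mu\subseteq A_{\lambda\mu},\qquad A_\lambda^*=A_{1/\lambda},\qquad SA_\lambda=A_\lambda,\qquad\varphi(A_\lambda)=0\ \text{ for }\lambda\ne1.$$
Also, $\Delta(A_\lambda)(1\otimes A_\mu)$ lies in the $\lambda\mu$-eigenspace of $S^2\otimes S^2$. Hence the map $\theta_z$, which is $\lambda^{iz}$ on $A_\lambda$, is an automorphism with $\Delta\theta_z=(\theta_z\otimes\theta_z)\Delta$. It preserves $*$ for real $z$.

Put $R=S\theta_{i/2}$, so that $R=\lambda^{-1/2}S$ on $A_\lambda$. This is an anti-automorphism that flips $\Delta$, and $R^2=\iota$. For $a\in A_\lambda$,
$$R(a^*)=\lambda^{1/2}S^{-1}(a)^*=\lambda^{-1/2}S(a)^*=R(a)^*.$$
This proves (3).

Finally, $\varphi S=\varphi R$: both vanish on $A_\lambda$ for $\lambda\neq1$, and they agree on $A_1$. Therefore $\varphi S(a^*a)=\varphi(R(a)R(a)^*)\ge0$, which proves (1). ∎

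**Remark 3.4.** Suppose $A$ is finite-dimensional. Then it is a C\*-algebra, and $\delta=1$ because $\Delta(1)=1\otimes1$. There is a central projection $p\neq0$ with $ap=\varepsilon(a)p$, and $\varphi(ap)=\varphi(p\sigma(a))$ gives $\varepsilon\sigma=\varepsilon$.

By (3.1) and (3.2), we get $S^2=\sigma$ and $S^4=\iota$, the relations found in [JZ]. Theorem A strengthens them to $S^2=\sigma=\iota$. So Theorem B covers every finite-dimensional example with a positive integral.

## 4. Building the coproduct from the antipode

### Necessity in Theorem B

Since $\Delta(1)=1\otimes1$ and $\varphi(1)=1$, we have $\delta=1$ and $\varphi S=\varphi$. Since $\sigma=\iota$, (F4) gives $\Delta=(S^2\otimes\iota)\Delta$, and so $S^2=\iota$. The rest of (i) follows from (F2).

If $h$ is a cointegral, then $\varphi(\,\cdot\,h)=\varphi(h)\varepsilon$, and $\varphi(h)\ne0$ by faithfulness. Thus $\varphi(h)S(a)=S(P(a,h))=Q(a,h)$. The right side lies in the finite-dimensional first leg of $\Delta(h)\in A\otimes A$. Since $S$ is onto, $A$ is finite-dimensional. This proves (ii).

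### Sufficiency when there is no cointegral

We construct an orthogonal vector space basis $(g_i)$ of $A$ that contains $1$, and an involution $\pi$ of its index set, such that
$$\varepsilon(g_i)=1,\qquad S(g_i)=g_i^*=g_{\pi(i)}.\tag{4.1}$$

The real space $V=\{a:S(a)=a^*\}$ satisfies $A=V\oplus iV$. Both $\varepsilon$ and the inner product are real on $V$, because $\varepsilon S=\varepsilon$ and $\varphi S=\varphi$. As $\varphi$ is a trace, $S$ is an orthogonal involution of $V$. Its eigenspaces give an orthogonal decomposition
$$V=\mathbb R1\oplus W\oplus V_-,$$
where $S=\iota$ on $W$ and $S=-\iota$ on $V_-$. Note that $\varepsilon(V_-)=0$.

*Claim: if $U\subseteq W$ is finite-dimensional, then $\varepsilon$ is nonzero on $W\cap U^\perp$.*

Otherwise $\varepsilon=\langle\,\cdot\,,w\rangle$ on $W$ for some $w\in U$. The element $h=1+w$ is nonzero and self-adjoint, and $\varepsilon=\varphi(\,\cdot\,h)$ on all of $A$. Then $\varphi(xah)=\varepsilon(a)\varphi(xh)$ for all $x,a$. So $h$ is a cointegral, a contradiction.

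A nonzero functional on a finite-dimensional Euclidean space is nonzero on every vector of some orthonormal basis: choose the basis so that the representing vector has equal coordinates.

By the claim and countability, $W$ is the union of a chain $0=U_0\subset U_1\subset\cdots$ of finite-dimensional subspaces, with $\varepsilon$ nonzero on each $U_{k+1}\cap U_k^\perp$. Hence $W$ has an orthonormal vector space basis $(x_j)_{j\in\mathbb N}$ with every $\varepsilon(x_j)\ne0$.

Choose an orthonormal vector space basis $(y_j)_{j\in J}$ of $V_-$, with $J\subseteq\mathbb N$. The elements
$$1,\qquad\frac{x_j\pm y_j}{\varepsilon(x_j)}\quad(j\in J),\qquad\frac{x_j}{\varepsilon(x_j)}\quad(j\notin J)$$
form the required basis.

Now put $\Delta(g_i)=g_i\otimes g_i$. By (4.1), this is a coassociative \*-map with counit $\varepsilon$. Since $\varphi(g_i)=0$ for $g_i\ne1$, the functional $\varphi$ is a left integral. Finally,
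$$P(g_i,g_j)=\varphi(g_ig_j)\,g_i,\qquad Q(g_i,g_j)=\varphi(g_ig_j)\,g_j,$$
and $\varphi(g_ig_j)=\langle g_j,g_{\pi(i)}\rangle$ vanishes unless $g_j=S(g_i)$. So $S$ is the antipode.

### Sufficiency in finite dimension

We may assume $A\ne\mathbb C$. As $A$ is a C\*-algebra, there is a central projection $p$ with $ap=\varepsilon(a)p$ and $m:=\varphi(p)\in(0,1)$. It is fixed by $S$. Put $u=p/\sqrt m$ and $w=1-u$.

Define a linear map $F$ by
$$Fa=a-2\frac{\varphi(aw)}{\varphi(w^2)}\,w\quad\text{if }Sa=a,\qquad\qquad Fa=ia\quad\text{if }Sa=-a.$$
The two eigenspaces of $S$ are \*-invariant and orthogonal for the form $\varphi(ab)$. Checking on each of them gives
$$F^2=S,\qquad F1=u,\qquad Fu=1,\qquad\varphi(F(a)b)=\varphi(aF(b)),\qquad F(a^*)=S(Fa)^*.$$

The product $a\star b=\sqrt m\,F^{-1}(Fa\cdot Fb)$ is associative with unit $t=p/m$, and $\varphi(\,\cdot\,t)=\varepsilon$. Define $\Delta$ to be its transpose:
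$$(\varphi\otimes\varphi)(\Delta(x)(a\otimes b))=\varphi(x(a\star b))=\sqrt m\,\varphi(SFx\cdot Fa\cdot Fb)=:\Theta(x,a,b).$$
Then $\Delta$ is coassociative with counit $\varepsilon$. Three checks remain.

- The map $y\mapsto S(y)^*$ is multiplicative and conjugates the values of $\varphi$. So $\Theta(x^*,a^*,b^*)=\overline{\Theta(x,a,b)}$, and $\Delta$ is a \*-map.
- We have $\varepsilon(Fx)=\varphi(x\,Ft)=\varphi(x)/\sqrt m$. Hence $\Theta(x,a,1)=m\,\varepsilon(Fx)\varepsilon(Fa)=\varphi(x)\varphi(a)$, and $\varphi$ is a left integral.
- From $\varphi S=\varphi$ we get $\Theta(x,Sa,b)=\Theta(b,a,x)$. The left side is $\varphi(S(P(x,b))a)$ and the right side is $\varphi(Q(x,b)a)$. So $S$ is the antipode.

This completes the proof of Theorem B. ∎

### Proof of Corollary C

(1) Let $\Gamma$ be the group of dyadic rationals modulo 1. It acts by translation on the algebra $\bigcap_{1\le r<\infty}L^r(\mathbb R/\mathbb Z)$. For $n\ge1$, let $e_n$ be the indicator function of $[2^{-n},2^{1-n})$. The function $f=\sum_nne_n$ lies in every $L^r$.

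Let $C$ be the unital \*-algebra generated by the translates of $f$ and of the $e_n$. Let $B=C\rtimes\Gamma$ be the algebraic crossed product. It has countable dimension and the faithful tracial state
$$\operatorname{tr}\Big(\sum_\gamma c_\gamma u_\gamma\Big)=\int c_0.$$
The map $S_0(cu_\gamma)=u_\gamma^{-1}c$ is an involutive \*-anti-automorphism preserving this trace.

Every homomorphism $\beta$ from $B$ to a normed algebra is zero. Indeed, $1$ is a sum of $2^n$ conjugates of $e_n$. So if $\beta\ne0$, then $\beta(e_n)\neq0$ for every $n$. The relation $fe_n=ne_n$ then forces $\|\beta(f)\|\ge n$ for all $n$, which is impossible.

Let $A$ be the algebra of sequences $(b_k)_{k\ge1}$ in $B$ that are eventually equal to a fixed scalar, and let $\varepsilon$ give that scalar. Put $\varphi((b_k))=\sum_k2^{-k}\operatorname{tr}(b_k)$, and let $S$ act by $S_0$ in each coordinate.

A cointegral would be killed by the unit of every coordinate, so there is none. Thus Theorem B applies. Since $\ker\varepsilon$ is a direct sum of copies of $B$, every homomorphism from $A$ to a normed algebra vanishes on it.

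(2) By [BCJ] or [Sch], there are a positive functional $L$ on $\mathbb C[x,y]$ and a polynomial $q\ge0$ on $\mathbb R^2$ with $L(q)<0$. Add to $L$ a small positive multiple of the Gaussian integral and normalize. This gives a faithful state $\varphi$ with $\varphi(q)<0$.

Take $S=\iota$, and let $\varepsilon$ be evaluation at the origin. There is no cointegral, because $\mathbb C[x,y]$ is a domain. Again Theorem B applies.

In both examples $\varphi S=\varphi$, so $\varphi$ is also a right integral. ∎

## 5. Proof of Theorem D

**Step 1: multiplication is bounded.** Suppose $y\in A$ satisfies $\langle yv,v\rangle\ge0$ for all $v\in A$. Then $y=y^*$. Choose $e\in A$ with $ey=y$, so that also $ye^*=y$. We get $\varphi(y)=\langle ye^*,e^*\rangle\ge0$. The Cauchy–Schwarz inequality for the form $\langle y\,\cdot\,,\cdot\,\rangle$ gives
$$|\varphi(yv)|^2\le\varphi(y)\,\varphi(v^*yv).\tag{5.1}$$

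Fix $a,d\in A$ and put $x=(\iota\otimes\omega_d)\Delta(a^*a)$. By polarization and (F1), such elements span $A$. Let $U$ be the finite-dimensional second leg of $\Delta(a^*a)(1\otimes d)$, with orthonormal basis $(f_i)$. Put $s_i=\sigma(f_i^*)$ and $v_i=ds_i$. Let $K$ be the norm of the linear functional $z\mapsto\sum_i\varphi(v_i^*zs_i)$ on $U$.

For a unit vector $c\in A$, put $y=\ell_{\omega_c}(a^*a)$. By (P), inequality (5.1) applies to $y$. Left invariance gives $\varphi(y)=\|a\|^2$. Also $yd\in U$ and $\langle yd,f_i\rangle=\varphi(yv_i)$. Hence
$$\|yd\|^2=\sum_i|\varphi(yv_i)|^2\le\|a\|^2\sum_i\varphi\big(v_i^*(yd)s_i\big)\le K\|a\|^2\,\|yd\|.$$
It follows that
$$0\le\langle xc,c\rangle=\langle yd,d\rangle\le K\|a\|^2\|d\|.$$
This bound does not depend on $c$, so left multiplication by $x$ is bounded.

**Step 2: normal extensions.** Let $H$ be the completion of $A$. Regard $A$ as a nondegenerate \*-subalgebra of $B(H)$, and put $M=A''$.

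The vector functionals $\omega_{d,d'}=\langle\,\cdot\,d,d'\rangle=\widehat{d\sigma(d'^*)}$ span $\widehat A$. So each $\hat a$ has a unique weakly continuous extension to $M$, and $\hat a(1)=\varphi(a)$. By (F5), $(\omega\omega')(1)=\omega(1)\omega'(1)$.

Fix a unit vector $c\in A$. By (P) and the strong density of $A$, the functional $\omega_c\omega_d$ is positive on $M$. Its value at $1$ is $\|d\|^2$. Therefore
$$\langle L_c(z)d,d'\rangle=(\omega_c\,\omega_{d,d'})(z)\qquad(z\in M,\ d,d'\in A)$$
defines a unital positive map $L_c\colon M\to B(H)$. It is weakly continuous on bounded sets, hence normal. It extends $\ell_{\omega_c}$, and so it maps $M$ into $M$.

**Step 3: convolution is bounded.** For $x=x^*\in A$, Kadison's inequality [K] for unital positive maps gives $L_c(x)^2\le L_c(x^2)$. Apply $\varphi$, using the first observation of Step 1 and left invariance. This gives $\|L_cx\|\le\|x\|$ in the Hilbert space norm.

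Splitting into real and imaginary parts, we see that $\ell_{\omega_c}$ is a contraction for the norm
$$\|x\|_\#^2=\|x\|^2+\|x^*\|^2=\langle(1+\sigma)x,x\rangle.$$
By polarization, every $\ell_\omega$ has a finite bound $C_\omega$ for this norm.

By Theorem A, $\widehat A$ is spanned by functionals $\omega$ with $\omega S^2=\lambda\omega$ for some $\lambda>0$. For such $\omega$, (F4) gives $\ell_\omega\sigma=\lambda\sigma\ell_\omega$. So $\ell_\omega$ maps the $s$-eigenspace of $\sigma$ into the $s/\lambda$-eigenspace. For $x$ in the former,
$$\|\ell_\omega x\|^2\le C_\omega^2\,\frac{1+s}{1+s/\lambda}\,\|x\|^2\le C_\omega^2\max(1,\lambda)\,\|x\|^2.$$
Distinct eigenspaces are orthogonal and have orthogonal images. Hence $\ell_\omega$ is bounded on $H$. ∎

**Example 5.1: (P) does not imply that $\Delta$ is positive.** Take the Hopf \*-algebra $\mathbb C[S_3\times\mathbb Z/2]$ with its Haar trace. Its two-dimensional irreducible representations are $U$ and $U'=U\otimes\chi$, where $\chi$ is the nontrivial character of $\mathbb Z/2$. Reverse the multiplication in the block $\operatorname{End}(U')$, and keep $\Delta,\varepsilon,\varphi,S$ and $*$.

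The form $\varphi(ab)$ is unchanged, and $S$ preserves each block. So the result is a \*-algebraic quantum hypergroup. Positive elements and positive functionals are also unchanged, so (P) holds.

Let $p_\chi$ be the central projection of $\chi$. In real orthonormal bases, the component of $\Delta(p_\chi)$ in $\operatorname{End}(U)\otimes\operatorname{End}(U')$ is $\frac12\sum e_{ij}\otimes e_{ij}$. Identifying the reversed block with $M_2(\mathbb C)$ by transposition turns this into $\frac12\sum e_{ij}\otimes e_{ji}$, which has eigenvalue $-\frac12$. Thus $\Delta$ is not positive.
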